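\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Ind}{\operatorname{ind}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{Id}}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\nab}{\overline{\nabla}}
\newcommand{\Hr}{\mathcal{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[A conservation law and minimal hypersurfaces]{A conservation law and minimal hypersurfaces in compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

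\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mendes and Radeschi that the index plus nullity of a closed, immersed, minimal hypersurface in a compact symmetric space is at least $\binom{d}{2}^{-1}$ times its first Betti number, where $d$ is the dimension of the isometry group. The proof involves no curvature computation. It rests on the fact that the Lie bracket of two divergence-free vector fields is divergence-free.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma$ be a closed minimal hypersurface immersed in a Riemannian manifold $M$. Its \emph{index} $\Ind(\Sigma)$ counts the independent directions in which the second variation of area is negative. Adding the nullity gives the \emph{extended index} $\Ind_0(\Sigma)$. Under suitable curvature assumptions on $M$, these numbers are expected to control the real first Betti number $b_1(\Sigma)$ (see \cite{Neves14, ACS18a}):

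\begin{conjecture}[Marques-Neves-Schoen]
In a fixed compact manifold of positive Ricci curvature and dimension at least three, the index of a closed, embedded, orientable minimal hypersurface is at least a fixed positive multiple of its first Betti number.
\end{conjecture}

Bounds of this kind were obtained by Ros \cite{Ros06} in flat $3$-tori, by Savo \cite{Savo10} in round spheres, and by Ambrozio, Carlotto and Sharp \cite{ACS18a, ACS18b} in compact rank one symmetric spaces and flat tori, among other spaces. Li \cite{Li17}, and recently Chodosh and Gianocca \cite{CG26}, applied related methods in Euclidean space. The purpose of this article is to give a simpler proof of the main result of \cite{MR17}, which covers all compact symmetric spaces at once:

\begin{maintheorem}[Mendes-Radeschi]
\label{MT:indexbound}
Every closed, immersed, minimal hypersurface $\Sigma$ of a compact symmetric space $M$ with isometry group $G$ satisfies
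\[ \Ind_0(\Sigma)\geq \binom{\dim G}{2}^{-1}b_1(\Sigma). \]
\end{maintheorem}

The strategy is to attach $\binom{\dim G}{2}$ normal variations to each harmonic vector field $\xi$ on $\Sigma$, and to show that their second variations add up to zero. A dimension count then finishes the proof, so the difficulty lies in the vanishing of the sum. In \cite{MR17} this is proved by developing a theory of virtual immersions, constructing one with skew-symmetric second fundamental form, and combining its Gauss equation with the trace formula of \cite[Proposition 2]{ACS18a}. Kajigaya and Kunikawa \cite{KK24} gave a second proof for semisimple $M$, through a trace formula written in terms of Killing fields, and went on to bound the index alone. Both proofs rely on the Bochner formula and on the Gauss equation of $\Sigma$, and produce curvature terms which cancel at the end.

We keep the variations and the dimension count, and replace the trace formula with an identity of first order. Take suitable Killing fields $K_i$ on $M$ and a unit normal $N$, and put $u_i=\scal{K_i,N}$ and $f_i=\scal{K_i,\xi}$. The variations are $\varphi_{ij}N$, where $\varphi_{ij}=f_iu_j-f_ju_i$, and the identity is
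\begin{equation}
\label{E:law}
\sum_j\big(u_j\nabla\varphi_{ij}-\varphi_{ij}\nabla u_j\big)=[K_i^T,\xi].
\end{equation}
The right-hand side is divergence-free, because $K_i^T$ and $\xi$ are. The $u_j$ are Jacobi fields, so the divergence of the left-hand side is $\sum_j u_jJ\varphi_{ij}$, where $J$ is the Jacobi operator. Multiplying by $f_i$ and summing over $i$ gives the required vanishing, already at each point. Thus neither the Bochner formula nor any Gauss equation is needed, and of the symmetric structure we use only homogeneity and the geodesic symmetries.

The variations $\varphi_{ij}N$ are those of \cite{MR17, KK24}, and go back to \cite{Savo10, ACS18a}. The dimension count is that of \cite{Ros06, Savo10, ACS18a}. The map $(u_j)_j$ is the harmonic Gauss map studied by Ramos and Ripoll \cite{RR13}, and the left-hand side of \eqref{E:law} has the shape of the classical conservation laws for harmonic maps into spheres (see \cite{Helein02}). Our contribution is the identity \eqref{E:law}, which we have not found in the literature, and its use to prove Theorem \ref{MT:indexbound}. We do not address the other results of \cite{MR17}, or the refinements in \cite{KK24}.

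\subsection*{Conventions}
The ambient manifold $M$ is connected, of dimension at least two, with Levi-Civita connection $\nab$. The hypersurface $\Sigma$ need not be connected, orientable, or two-sided. The symbols $\nabla$, $\Div$ and $\Delta=\Div\nabla$ refer to $\Sigma$, and $X^T$ is the component of $X$ tangent to $\Sigma$. We denote by $N$ a \emph{local} unit normal field, and by $Sv=-\nab_vN$ the shape operator, which is symmetric and traceless.

\section{Killing fields on compact symmetric spaces}

In this section we choose the Killing fields $K_i$. The lemma below is a form of a standard fact about the Cartan decomposition (compare \cite[Section 4]{MR17} and \cite[Section 2]{KK24}). We include a direct proof, which allows flat factors and any symmetric metric.

\begin{lemma}
\label{L:frame}
Let $M$ be a compact symmetric space with isometry group $G$, and let $d=\dim G$. There are Killing fields $K_1,\ldots,K_d$ such that, for all $p\in M$ and $v,w\in T_pM$,
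\begin{equation}
\label{E:frame}
\sum_i\scal{K_i,w}K_i=w,\qquad \sum_i\scal{K_i,w}\nab_vK_i=0.
\end{equation}
\end{lemma}

\begin{proof}
Every $G$-invariant tensor field of order three vanishes. Indeed, the geodesic symmetry at $p$ has differential $-\id$ there, so it changes the sign of the tensor at $p$.

Let $L_1,\ldots,L_d$ be an $L^2$-orthonormal basis of the space of Killing fields. Since $G$ acts orthogonally on this space, the tensor fields
\[ B=\sum_i\scal{L_i,\cdot\,}L_i \qquad\text{and}\qquad \sum_i L_i\otimes\nab L_i \]
are $G$-invariant. The second one has order three, so it is zero. The first is symmetric, and is positive definite because $G$ is transitive. Hence $C=B^{-1/2}$ is defined and $G$-invariant, and $\nab C=0$, again because it has order three.

Set $K_i=CL_i$. By invariance, the Lie derivative of $C$ along $L_i$ vanishes. As $C$ is parallel, this says that $C$ commutes with the skew-symmetric endomorphism $\nab L_i$. Thus $\nab K_i=C\circ\nab L_i$ is skew-symmetric, that is, $K_i$ is Killing. The two sums in \eqref{E:frame} equal $CBCw=w$ and $C\sum_i\scal{L_i,Cw}\nab_vL_i=0$, respectively.
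\end{proof}

\begin{example}
On a flat torus one may take a parallel orthonormal frame. On the unit sphere in $\R^n$ one may take the rotation fields $x_a\partial_b-x_b\partial_a$, for $a<b$.
\end{example}

\section{A conservation law on minimal hypersurfaces}

In this section we prove \eqref{E:law} and take its divergence. All computations are local.

Let $\Sigma\to M$ be a minimal immersed hypersurface. Its Jacobi operator acts on normal fields by $J_\Sigma(\varphi N)=(J\varphi)N$, where
\[ J=\Delta+|S|^2+\Ric^M(N,N). \]
This operator is the linearization of the mean curvature. The flow of a Killing field $K$ moves $\Sigma$ through minimal hypersurfaces, which gives the classical equation $J\scal{K,N}=0$ (see \cite[Section 3]{Simons68}).

A vector field $\xi$ on $\Sigma$ is \emph{harmonic} if its dual one-form is closed and co-closed. Equivalently, $\nabla\xi$ is symmetric and $\Div\xi=0$. The next lemma holds in any ambient manifold.

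\begin{lemma}
\label{L:bracket}
Let $K$ be a Killing field on $M$, and $\xi$ a harmonic vector field on $\Sigma$. Put $u=\scal{K,N}$ and $f=\scal{K,\xi}$. Then
\[ \nabla f-2uS\xi=[K^T,\xi], \]
and this vector field is divergence-free.
\end{lemma}

\begin{proof}
Write $T=K^T=K-uN$, so that $\nabla_vT=(\nab_vK)^T+uSv$. Since $\nab K$ is skew-symmetric, for $v,w$ tangent to $\Sigma$ we have
\begin{equation}
\label{E:sym}
\scal{\nabla_vT,w}+\scal{\nabla_wT,v}=2u\scal{Sv,w}.
\end{equation}
Differentiating $f=\scal{T,\xi}$, and using the symmetry of $\nabla\xi$ together with \eqref{E:sym}, we get
\[ v(f)=\scal{\nabla_v\xi,T}+\scal{\nabla_vT,\xi}=\scal{\nabla_T\xi-\nabla_\xi T+2uS\xi,\,v}, \]
which is the stated formula. The trace of \eqref{E:sym} gives $\Div T=0$, because $S$ is traceless. Therefore $\Div[T,\xi]=T(\Div\xi)-\xi(\Div T)=0$.
\end{proof}

From now on $M$ is a compact symmetric space, and $K_1,\ldots,K_d$ are as in Lemma \ref{L:frame}. For a harmonic vector field $\xi$ on $\Sigma$, define
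\[ u_i=\scal{K_i,N},\qquad f_i=\scal{K_i,\xi},\qquad \varphi_{ij}=f_iu_j-f_ju_i. \]

\begin{proposition}
\label{P:vanishing}
The identity \eqref{E:law} holds for every $i$, and at every point of $\Sigma$
\[ \sum_{i<j}\varphi_{ij}\,J\varphi_{ij}=0. \]
\end{proposition}

\begin{proof}
For $v$ tangent to $\Sigma$ we have $v(u_j)=\scal{\nab_vK_j,N}-\scal{K_j,Sv}$. Hence \eqref{E:frame}, applied with $w=N$ and with $w=\xi$, gives
\[ \sum_ju_j^2=1,\qquad \sum_jf_ju_j=0,\qquad \sum_ju_j\nabla u_j=0,\qquad \sum_jf_j\nabla u_j=-S\xi. \]
It follows that
\begin{equation}
\label{E:contract}
\sum_j\varphi_{ij}u_j=f_i,\qquad \sum_j\varphi_{ij}\nabla u_j=u_iS\xi.
\end{equation}
Take the gradient of the first equation and subtract twice the second. By Lemma \ref{L:bracket}, the result is \eqref{E:law}:
\[ \sum_j\big(u_j\nabla\varphi_{ij}-\varphi_{ij}\nabla u_j\big)=\nabla f_i-2u_iS\xi=[K_i^T,\xi]. \]
By the same lemma, this field has zero divergence. Since $J-\Delta$ is multiplication by a function, and $Ju_j=0$, we obtain
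\[ 0=\sum_j\big(u_j\Delta\varphi_{ij}-\varphi_{ij}\Delta u_j\big)=\sum_j\big(u_jJ\varphi_{ij}-\varphi_{ij}Ju_j\big)=\sum_ju_jJ\varphi_{ij}. \]
Finally, because $\varphi_{ji}=-\varphi_{ij}$,
\[ \sum_{i<j}\varphi_{ij}\,J\varphi_{ij}=\sum_if_i\sum_ju_jJ\varphi_{ij}=0. \qedhere \]
\end{proof}

\section{The bound on the extended index}

In this section we deduce Theorem \ref{MT:indexbound} from Proposition \ref{P:vanishing} by counting dimensions.

Let $\Sigma$ be closed. The second variation of area is the quadratic form $Q(X)=-\int_\Sigma\scal{J_\Sigma X,X}$ on sections of the normal bundle. Let $E$ be the sum of the eigenspaces of $-J_\Sigma$ with non-positive eigenvalue. Then $\dim E=\Ind_0(\Sigma)$, and $Q$ is positive definite on the smooth sections that are $L^2$-orthogonal to $E$. By the Hodge theorem, the space $\Hr$ of harmonic vector fields on $\Sigma$ has dimension $b_1(\Sigma)$.

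\begin{proof}[Proof of Theorem \ref{MT:indexbound}]
For $\xi\in\Hr$ and $i<j$, let $X_{ij}(\xi)=\varphi_{ij}N$. Replacing $N$ with $-N$ changes the sign of both factors, so this is a global section of the normal bundle, even if $\Sigma$ is one-sided. It depends linearly on $\xi$, and integrating Proposition \ref{P:vanishing} gives
\begin{equation}
\label{E:sum}
\sum_{i<j}Q\big(X_{ij}(\xi)\big)=0.
\end{equation}
Denote by $P$ the $L^2$-orthogonal projection onto $E$, and consider the linear map
\[ \Phi:\Hr\to E^{\binom d2},\qquad \Phi(\xi)=\big(PX_{ij}(\xi)\big)_{i<j}. \]
If $\Phi(\xi)=0$, then every $X_{ij}(\xi)$ is orthogonal to $E$, and \eqref{E:sum} forces all of them to vanish. By \eqref{E:contract} every $f_i$ then vanishes, and by \eqref{E:frame} so does $\xi=\sum_if_iK_i$. Thus $\Phi$ is injective, and $b_1(\Sigma)\leq\binom d2\Ind_0(\Sigma)$.
\end{proof}

\end{document}
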